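\documentclass[11pt]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{quest}[lem]{Question}
\numberwithin{equation}{section}

\title{Finite Graphs of Exponential and Intermediate Clique Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
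\maketitle

\begin{abstract}
The clique graph $kG$ is the intersection graph of the maximal complete subgraphs of $G$. The clique growth of a finite graph $G$ is the sequence of the orders $|k^nG|$ of its iterated clique graphs.

We settle the problem of whether clique growth can be exponential by constructing, for every integer $d\ge2$, a graph with $|k^nG|=ad^n+b$ for all $n$. We then show that every sufficiently regular and efficiently computable function between linear and exponential, such as $n\log n$, $n^{3/2}$, or $2^{\sqrt n}$, is a clique growth up to constant factors. Finally, the possible values of $\lim|k^nG|^{1/n}$ turn out to be exactly the limit-computable real numbers $\lambda\ge1$.
\end{abstract}

\section{Introduction}

A \textbf{clique} of a graph $G$ is a maximal set of pairwise adjacent vertices, and the \textbf{clique graph} $kG$ is the intersection graph of the cliques. Repeating this construction yields the iterated clique graphs $k^nG$. For a finite graph $G$, we call the sequence of their orders $|k^nG|$ the \textbf{clique growth} of $G$. The graph is \textbf{clique divergent} if this sequence is unbounded.

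This article is concerned with the speed of divergence. The first divergent graphs to be found were the octahedra, whose clique growth is a tower of exponentials \cite{Esc,NL}. Larri\'on and Neumann-Lara later constructed graphs of linear growth \cite{LN97,LN02} and of polynomial growth of every integer degree \cite{LN99}. Between these regimes lies the open problem of whether some graph satisfies $|k^nG|=\Theta(\lambda^n)$ with $\lambda>1$. Piza\~na and Robles \cite{PR} approached it with genetic algorithms and proposed the circulants $C_m(1,3,6,7,8)$ as candidates on experimental grounds. We are not aware of a proof for these or any other graphs, nor of an example of non-integer polynomial degree or of \textbf{intermediate growth}, that is, growth faster than every polynomial and slower than every exponential.

Our first main result solves the problem with an exact formula.

\begin{thmA}[Exponential growth]
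For every integer $d\ge2$ there are a finite connected graph $G$ and rational numbers $a>0$ and $b$ such that $|k^nG|=ad^n+b$ for all $n\ge0$.
\end{thmA}

For example, there is a graph on $260$ vertices with $|k^nG|=30\cdot2^n+230$. The idea is to let the clique operator build the universal covering tree of a prescribed finite graph, one sphere per step. Explicit models of all iterated clique graphs, combined with covering maps, were used before for triangulated surfaces \cite{LN00,BL}. In our model, growing balls of a cover become part of the finite graphs $k^nG$ themselves.

The same model can be programmed, which leads to our second main result. We write $\asymp$ for equality up to constant factors.

\begin{thmB}[Realisation theorem]
Let $f\colon\N\to(0,\infty)$ be non-decreasing with $n=O(f(n))$. Suppose that
\begin{enumerate}[label=\upshape(\roman*)]
\item $f(n+\lfloor n^\varepsilon\rfloor)=O(f(n))$ for some $\varepsilon\in(0,1]$, and
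\item some integer-valued function $g(n)=\log_2f(n)+O(1)$ is computed from the binary expansion of $n$ by an algorithm that uses polynomial time and linear space.
\end{enumerate}
Then there is a finite connected graph $G$ with $|k^nG|\asymp f(n)$.
\end{thmB}

This applies to $n\log(2n)$, to $n^\beta$ for rational $\beta\ge1$, and to $2^{n^\alpha}$ for rational $\alpha\in(0,1)$. In particular, intermediate clique growth exists.

Cedillo and Piza\~na showed that the clique operator can simulate digital circuits, with dominated vertices serving as signals \cite{CP19}, and they proved an undecidability result for infinite automatic graphs \cite{CP21}. We adopt their idea of signals. Since our graph is finite, it has to grow its own memory, and the number of by-products of the computation has to be controlled at every step.

A real number is \textbf{limit-computable} if it is the limit of a computable sequence of rationals, with no condition on the speed of convergence. This is the only restriction on growth exponents that are at least one.

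\begin{thmC}[Characterisation of growth exponents]
For a real number $\lambda\ge1$ the following are equivalent:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\lambda$ is limit-computable;
\item $|k^nG|=\lambda^{n+o(n)}2^{o(n)}$, that is, $|k^nG|^{1/n}\to\lambda$, for some finite connected graph $G$;
\item $|k^nG|=n^{\lambda+o(1)}$ for some finite connected graph $G$.
\end{enumerate}
\end{thmC}

Theorems B and C are in the spirit of results on the growth of groups \cite{BE} and on the entropies of shifts of finite type \cite{HM}, although the proofs are independent of these.

\subsection{Structure of the Paper}

Section~\ref{sec:notation} introduces frames and transport in covering trees. In Section~\ref{sec:A} we use them to describe a family of graphs together with all of their iterated clique graphs, and we deduce Theorem A. In Section~\ref{sec:B} we simulate Turing machines within this family and prove Theorem B. Section~\ref{sec:C} contains the proof of Theorem C, and Section~\ref{sec:conclusion} collects open questions. One case analysis is deferred to Appendix~\ref{app}.

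\section{Notation and Background}\label{sec:notation}

\subsection{Basic Notation}

Graphs are simple and, except for covering trees, finite. We write $|G|$ for the number of vertices of $G$ and $N(x)$ for the open neighbourhood of $x$. In a digraph, neighbours and connectivity refer to the underlying graph. For $A\subseteq\Z$ and $e\in\Z$, the sets $A+e$ and $eA$ are formed elementwise. We put $\N=\{1,2,\ldots\}$ and $[r]=\{1,\ldots,r\}$.

Two vertices, not necessarily distinct, are \textbf{linked} if they have a common neighbour. A set is linked if any two of its members are. A graph or digraph is \textbf{neighbourhood-Helly} if every linked set has a common neighbour.

\begin{rem}\label{rem:girth}
In a graph of girth at least seven, distinct vertices have at most one common neighbour. Such a graph is neighbourhood-Helly. Indeed, let $u,v,w$ be distinct, and let $a,b,c$ be common neighbours of the pairs $uv$, $vw$, and $wu$. If $a$ is not adjacent to $w$, then $a,b,c$ are distinct, and the closed walk $uavbwcu$ contains a cycle of length at most six.
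\end{rem}

\subsection{Frames}

\begin{defi}
A \textbf{frame} is a finite digraph $X$ with a \textbf{height} function $h\colon V(X)\to\Z/\ell\Z$, where $\ell\ge5$, such that every arc raises the height by one and
\begin{enumerate}[label=(F\arabic*)]
\item every vertex has an in-neighbour and an out-neighbour,
\item $X$ is neighbourhood-Helly, and
\item $N(x)\subseteq N(x')$ implies $x=x'$.
\end{enumerate}
\end{defi}

The directed $5$-cycle is an example. Linked vertices of a frame either have the same height and a common in- or out-neighbour, or their heights differ by two. If $h(z)=h(x)+2$, then the set of common neighbours of $x$ and $z$ is
\[I(x,z)\coloneqq\{m\mid x\to m\to z\}.\]

\subsection{Covering Trees and Transport}

A \textbf{base graph} is a finite connected graph $P$ of girth at least seven and minimum degree at least two. Let $p\colon T\to P$ be its universal covering tree. The \textbf{fibres} $F_y\coloneqq p^{-1}(y)$ are infinite. We fix a root of $T$ and an integer $R\ge1$, and let $B_n$ be the ball of radius $R+n$ about the root. Since $T$ is a tree,
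\begin{equation}\label{eq:ball}
\text{any two linked vertices of $B_{n+1}$ have a common neighbour in $B_n$.}
\end{equation}
In particular, every vertex of $B_{n+1}$ has a neighbour in $B_n$.

For adjacent $y,q\in V(P)$, the \textbf{transport} $\tau\colon F_y\to F_q$ is the bijection that sends a vertex to its neighbour in $F_q$. For linked $y,y'$ we define $\tau\colon F_y\to F_{y'}$ by transporting through a common neighbour. This is the identity if $y=y'$, and otherwise the common neighbour is unique. The source and target of $\tau$ will be clear from the context.

For a frame $X$, let $X\times P$ be the digraph with an arc $(x,y)\to(m,q)$ whenever $x\to m$ and $yq\in E(P)$. Its neighbourhoods are the products $N(x)\times N(y)$. By Remark~\ref{rem:girth}, it is again a frame, with the heights taken from $X$. We call its vertices \textbf{positions}.

\section{Proof of Theorem A}\label{sec:A}

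In this section, $X$ is a frame and $P$ is a base graph. The vertices of our graphs will be positions that carry some data about the covering tree.

\begin{defi}
A \textbf{label} at $(x,y)$ is a map $U$ that assigns to each out-neighbour $m$ of $x$ a set $U(m)\subseteq F_y$ that is either finite or equal to $F_y$. Its \textbf{hull} $\hull U$ is the union of its values if this union has at most one element, and is $F_y$ otherwise. Its \textbf{push} along an arc $(x,y)\to(m,q)$ is the label at $(m,q)$ given by
\[U^{m,q}(z)\coloneqq\tau\Big(\bigcup_{m'\in I(x,z)}U(m')\Big).\]
\end{defi}

Set operations and inclusions between labels are understood pointwise. Let $\cC_n(x,y)$ consist of the constant labels with the values $\varnothing$, $F_y$, and $\{j\}$ for $j\in F_y\cap B_n$.

Suppose that for each position we are given a set $\cU_0(x,y)\supseteq\cC_0(x,y)$ of labels whose finite values lie in $B_0$. We define $\cU_{n+1}(m,q)$ as the set of all intersections of pushes $U^{m,q}$, where $(x,y)\to(m,q)$ and $U\in\cU_n(x,y)$. The empty intersection is the constant $F_q$. By induction, the finite values of the labels in $\cU_n$ lie in $B_n$. Moreover, $\cC_n\subseteq\cU_n$ by (F1) and \eqref{eq:ball}, because constants are pushed to constants.

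\begin{defi}\label{def:Gn}
The graph $G_n$ has the vertices $(x,y,U)$ with $U\in\cU_n(x,y)$. Distinct vertices $(x,y,U)$ and $(z,y',U')$ are adjacent if and only if their positions are linked and one of the following holds, possibly after exchanging the two vertices:
\begin{enumerate}[label=(\alph*)]
\item $h(z)=h(x)$;
\item $h(z)=h(x)+2$ and $\hull{U'}\subseteq\tau\big(\bigcup_{m\in I(x,z)}U(m)\big)$.
\end{enumerate}
\end{defi}

\begin{rem}\label{rem:connected}
If $X$ is connected and both $X$ and $P$ contain an odd cycle, then $G_0$ is connected. In this case, any two positions are joined by a walk of even length. The vertices whose label is the whole fibre are adjacent whenever their positions are linked, and every other vertex is adjacent to one of them.
\end{rem}

\begin{prop}\label{prop:structure}
We have $kG_n\cong G_{n+1}$, and hence $k^nG_0\cong G_n$, for all $n\ge0$.
\end{prop}

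\begin{proof}
For a vertex $v=(m,q,V)$ of $G_{n+1}$, let $Q(v)\subseteq V(G_n)$ be the union of
\begin{align*}
Q^-(v)&\coloneqq\{(x,y,U)\mid (x,y)\to(m,q)\text{ and }V\subseteq U^{m,q}\}\quad\text{and}\\
Q^+(v)&\coloneqq\{(z,y',U')\mid (m,q)\to(z,y')\text{ and }\hull{U'}\subseteq\tau V(z)\}.
\end{align*}
We show that $Q$ is an isomorphism from $G_{n+1}$ to $kG_n$. Note that $Q^-(v)$ contains the constant $F_y$ at each in-neighbour $(x,y)$ of $(m,q)$, and $Q^+(v)$ contains the constant $\varnothing$ at each out-neighbour. So the positions occurring in $Q(v)$ form exactly the set $N(m,q)$. Note also that, if $(x,y)\to(m,q)\to(z,y')$, then
\begin{equation}\label{eq:adj}
(x,y,U)\text{ is adjacent to }(z,y',U')\iff\hull{U'}\subseteq\tau U^{m,q}(z).
\end{equation}

\underline{Each $Q(v)$ is a clique.} It is complete by \eqref{eq:adj}. Consider a vertex that is adjacent or equal to each of its members. Its position forms a linked set with $N(m,q)$, and so it lies in $N(m,q)$ by (F2) and (F3).

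Suppose that the vertex is $(z,y',U')$ at an out-neighbour. As $V$ is the intersection of the pushes of the labels in $Q^-(v)$, \eqref{eq:adj} gives $\hull{U'}\subseteq\tau V(z)$. Hence the vertex lies in $Q^+(v)$.

Suppose that it is $(x,y,U)$ at an in-neighbour, and let $m\to z$. If $V(z)=F_q$, then $Q^+(v)$ contains a vertex $(z,y',F_{y'})$, and thus $U^{m,q}(z)=F_q$. Otherwise each $j\in V(z)$ lies in $B_{n+1}$ and has a neighbour $i\in B_n$. Then $(z,p(i),\{i\})\in Q^+(v)$, and thus $j\in U^{m,q}(z)$. Hence $V\subseteq U^{m,q}$, and the vertex lies in $Q^-(v)$.

\underline{Bijectivity.} The clique $Q(v)$ determines $(m,q)$ by (F3), and the constant labels in $Q^+(v)$ determine $V$, as in the previous paragraph. Conversely, the positions of any clique of $G_n$ lie in some $N(m,q)$ by (F2). Let $V$ be the intersection of the pushes of its labels at in-neighbours of $(m,q)$. By \eqref{eq:adj}, the clique is contained in $Q(m,q,V)$, and so it is equal to it.

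\underline{Adjacency.} Let $v=(m,q,V)$ and $v'=(m',q',V')$ be distinct. If their positions are not linked, then $Q(v)\cap Q(v')=\varnothing$. If they are linked and of equal height, then the two cliques share a constant label at a common in- or out-neighbour. It remains to consider linked positions with $h(m')=h(m)+2$.

A common vertex $(z,y,U)$ lies in $Q^+(v)\cap Q^-(v')$. Then $z\in I(m,m')$, $\hull{V'}\subseteq\tau\hull U$, and $\hull U\subseteq\tau V(z)$. So $v$ and $v'$ are adjacent.

Conversely, let $v$ and $v'$ be adjacent. A hull is empty, a singleton, or a whole fibre, and a fibre is not a finite union of finite sets. So $\hull{V'}\subseteq\tau V(z)$ for a single $z\in I(m,m')$. Let $y$ be a common neighbour of $q$ and $q'$. If $V(z)=F_q$, then $(z,y,F_y)$ lies in both cliques. If $\hull{V'}=\varnothing$, then $(z,y,\varnothing)$ does. Otherwise $\hull{V'}=\{\tau j\}$ with $j\in V(z)$, and both $j$ and $\tau j$ lie in $B_{n+1}$. By \eqref{eq:ball} they have a common neighbour $i\in B_n$, and $(z,p(i),\{i\})$ lies in both cliques.
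\end{proof}

Now let $X$ be the directed $5$-cycle and let $P$ be a connected $(d+1)$-regular graph of girth exactly seven. Such a graph exists for every $d\ge2$ by a theorem of Sachs \cite{Sachs}. We take $R=1$ and $\cU_0=\cC_0$. Then $\cU_n=\cC_n$ for all $n$, and therefore
\[|k^nG_0|=5\big(2|P|+|B_n|\big)=10|P|+5+5(d+1)\frac{d^{n+1}-1}{d-1}.\]
For $d=2$ and the McGee graph \cite{McGee}, which has $24$ vertices, this is $30\cdot2^n+230$. As $G_0$ is connected by Remark~\ref{rem:connected}, we have proved the following.

\begin{thmA}[Exponential growth]
For every integer $d\ge2$ there are a finite connected graph $G$ and rational numbers $a>0$ and $b$ such that $|k^nG|=ad^n+b$ for all $n\ge0$.
\end{thmA}

\section{Proof of Theorem B}\label{sec:B}

From now on, $P$ is the cycle on $\Z/55\Z$. Thus $T=\Z$, the fibres are the residue classes modulo $55$, transport along an edge is addition of $\pm1$, and $|B_n|=2(R+n)+1$. The constant labels now contribute only linearly many vertices. We use the remaining labels to simulate circuits, then trellis systems, and finally Turing machines.

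\subsection{Signals}

A \textbf{signal} is the pointwise complement of a label, so each of its values is empty or cofinite in the fibre. Accordingly, a signal $K$ at $(x,y)$ is pushed by the rule
\begin{equation}\label{eq:push}
K^{m,q}(z)=\tau\Big(\bigcap_{m'\in I(x,z)}K(m')\Big).
\end{equation}
The \textbf{zero signal} has only empty values. Note that $K^{m,q}$ is zero if $K(m)=\varnothing$.

Given finite sets $\cK_0(x,y)$ of signals, each containing the zero signal, let $\cK_{n+1}(m,q)$ be the set of all unions of pushes to $(m,q)$ of signals from $\cK_n$. We call the members of $\cK_n$ the signals at \textbf{time} $n$, and write $\kappa_n$ for their total number over all positions.

\begin{lem}\label{lem:signals}
If the frame $X$ is connected and contains an odd cycle, then there is a finite connected graph $G$ with $\max\{n,\kappa_n\}\le|k^nG|=O(n+\kappa_n)$.
\end{lem}

\begin{proof}
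Let $\cU_0$ consist of the labels $C\setminus K$ with $C\in\cC_0$ and $K\in\cK_0$, where $R$ is so large that all their finite values lie in $B_0$. The push of $C\setminus K$ is $C^{m,q}\setminus K^{m,q}$, and $\cC_n$ is closed under intersections. By induction,
\[\cU_n(x,y)=\{C\setminus K\mid C\in\cC_n(x,y),\ K\in\cK_n(x,y)\}.\]
The choice $C=F_y$ gives $\kappa_n$ labels in total, and $C=\varnothing$ gives one label per position. For each $x$ and each $j\in B_n$, the choice $C=\{j\}$ gives the constant $\{j\}$ and at most $2^{|X|}$ labels altogether. By Proposition~\ref{prop:structure} and Remark~\ref{rem:connected}, we can take $G=G_0$.
\end{proof}

\subsection{Circuits}\label{sec:circuits}

For $A,A'\subseteq\Z$ we put $A*A'\coloneqq(A+1)\cap(A'-1)$. For two families of sets, $\cA*\cA'$ is the family of all $A*A'$ with $A\in\cA$ and $A'\in\cA'$.

\begin{defi}
A \textbf{circuit} has a finite set of \textbf{wires} $w$, each with a residue $\alpha(w)\in\Z/5\Z$, and a set of \textbf{rules} $w\leftarrow(u,v)$ with $\alpha(u)+1=\alpha(w)=\alpha(v)-1$. Each wire has to occur on the right-hand side of some rule. Each wire carries a finite union-closed family $\cA_0(w)$ of cofinite subsets of $\alpha(w)+5\Z$. The family $\cA_{t+1}(w)$ consists of all unions of one or more sets from the families $\cA_t(u)*\cA_t(v)$, where $w\leftarrow(u,v)$ is a rule.
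\end{defi}

We associate a frame $X$ to a circuit in four steps. Heights are taken modulo $11$.

\underline{Stations.} We begin with an auxiliary digraph whose vertices are called stations. It has a directed $11$-cycle, the \textbf{supply cycle}, through a station $s_0$ of height zero, and a further station $w$ of height zero for each wire. For each rule $w\leftarrow(u,v)$ we add three paths with new stations,
\[s_0\to s_1\to\dots\to s_{10}\to w,\qquad u\to u_1\to u_2\to u_3,\qquad v\to v_1\to\dots\to v_6.\]
Each station $z$ has a \textbf{rank} $\rk z$. It is three on the supply cycle and on $s_1,\ldots,s_5$, two on $s_6,s_7,s_8$, and one elsewhere. Ranks never increase along an arc.

\underline{Lanes.} We replace each station $z$ by its \textbf{lanes} $(z,\rho)$, where $\rho\subseteq[\rk z]$. There is an arc $(z,\rho)\to(z',\sigma)$ if $z\to z'$ and $\rho\cap[\rk z']\subseteq\sigma$.

\underline{Switches.} Each rule receives two \textbf{switches}, namely
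\[(c;z_0,z_1,z_2,z_3)=(u_3;s_3,s_4,s_5,s_6)\quad\text{and}\quad(c;z_0,z_1,z_2,z_3)=(v_6;s_6,s_7,s_8,s_9).\]
In both cases $z_0,z_1,z_2$ have a common rank $r$, and $z_3$ has rank $r-1$. A lane $(z_i,\rho)$ with $i\le2$ is \textbf{low} for this switch if $r\notin\rho$, and \textbf{high} otherwise. Write $c_0=(c,\varnothing)$ and $c_1=(c,\{1\})$, and likewise $c_0^-$ and $c_1^-$ for the lanes of the predecessor $c^-$ of $c$. We add a new vertex $b$ and the arcs
\[c_0\to b,\qquad c_1\to b,\qquad c_0\to\text{each low lane of }z_1,\qquad b\to\text{each low lane of }z_2.\]

\underline{Anchors.} For each vertex $x$ constructed so far, we add a new directed $11$-cycle and one arc from a vertex $a_x$ of this cycle to $x$.

\begin{lem}\label{lem:frame}
The digraph $X$ is a connected frame that contains an odd cycle.
\end{lem}

The verification is given in Appendix~\ref{app}. The anchors only serve to ensure (F1) and (F3), and they will never carry a non-zero signal.

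\begin{prop}\label{prop:circuit}
For every circuit there is a finite connected graph $G$ such that, with $t=\lfloor n/11\rfloor$,
\begin{enumerate}[label=\upshape(\roman*)]
\item $|k^nG|\ge n$, and $|k^nG|\ge\min\{|\cA_t(u)|,|\cA_t(u)*\cA_t(v)|\}$ for each rule $w\leftarrow(u,v)$;
\item $|k^nG|=O(n+N_t+N_{t+1})$, where $N_t\coloneqq\sum_{w\leftarrow(u,v)}(1+|\cA_t(u)|)(1+|\cA_t(v)|)$.
\end{enumerate}
\end{prop}

\begin{proof}
A \textbf{plain signal} at a station $z$ with value $A\neq\varnothing$ is a signal at $((z,\varnothing),y)$, where $A\subseteq F_y$, that equals $A$ on the lanes $(z',\varnothing)$ with $z\to z'$ and is empty elsewhere. We first follow plain signals along paths and through switches, using \eqref{eq:push}.

\underline{Paths.} Let $z\to z'$, where $z'$ has successors and all of them have the same rank as $z'$. For such a successor $z''$ we have
\[I\big((z,\varnothing),(z'',\sigma)\big)=\{(z',\rho)\mid\rho\subseteq\sigma\}.\]
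So the non-zero pushes of a plain signal with value $A$ at $z$ are the plain signals with the values $A\pm1$ at $z'$.

\underline{Switches.} A plain signal at $c^-$ has non-zero pushes only at $c_0$. We have $I(c_0^-,b)=\{c_0,c_1\}$, whereas only $c_0$ lies between $c_0^-$ and a low lane of $z_1$. Hence such a push is empty on $b$ and has the transported value on all low lanes of $z_1$. Next, $I(c_0,(z_2,\sigma))$ consists of the lanes $(z_1,\rho)$ with $\rho\subseteq\sigma\setminus\{r\}$, together with $b$ if $r\notin\sigma$. So the subsequent pushes to the low lanes of $z_1$ have the transported value on their high out-neighbours and are empty on their low ones.

Suppose that plain signals arrive from $z_0$ at the same time. After taking unions, each non-zero signal at a lane $(z_1,\rho)$ has the following form. The lane is low, the signal has a common value $A$ on all high out-neighbours, it has a value $A'$ on $(z_2,\varnothing)$ if $\rho=\varnothing$, and it is empty elsewhere. Here $A$ is a union of values arriving from $c$, and $A'$ is a union of values arriving from $z_0$. Either union may be empty, and at $(z_1,\varnothing)$ all such pairs $(A,A')$ within one fibre occur.

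For low $(z_1,\rho)$, the set $I((z_1,\rho),(z_3,\pi))$ contains the low lane $(z_2,\pi)$ whenever it is non-empty. Furthermore,
\[I\big((z_1,\varnothing),(z_3,\varnothing)\big)=\{(z_2,\varnothing),(z_2,\{r\})\}.\]
Hence the non-zero pushes to $z_2$ sit at these two lanes, have the value $(A\cap A')\pm1$ on $(z_3,\varnothing)$, and are empty elsewhere. By the same computation as for paths, they are pushed to plain signals at $z_3$. In summary, a switch transmits the intersections of those values from $c$ and from $z_0$ that reach $z_1$ in the same fibre.

\underline{One round.} Let $D_i\coloneqq\{-i,-i+2,\ldots,i\}$. We claim that the non-zero signals at time $11t$ are exactly
\begin{itemize}
\item the plain signals at $s_0$ with the values $F_y$, for $y\in V(P)$, and
\item the plain signals at each wire $w$ with the values $11A+e$, for $A\in\cA_t(w)$ and $e\in D_4$.
\end{itemize}
For $t=0$ we take this as the definition of $\cK_0$. Assume it for $t$. At time $11t+i$, all non-zero signals have height $i$. The values $F_y$ travel around the supply cycle and into the paths of all rules.

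Fix a rule $w\leftarrow(u,v)$. At height $i\le7$, the values stemming from $u$ are the sets $11A+e$ with $A\in\cA_t(u)$ and $e\in D_{4+i}$, and likewise for $v$. Indeed, the first switch only intersects them with whole fibres. Unions create no new values, because $\cA_t(u)$ is union-closed and distinct offsets $e$ with $|e|\le11$ belong to distinct fibres.

At $s_7$, a value $11A+e$ from $u$ and a value $11A'+e'$ from $v$ lie in the same fibre if and only if $e-e'\equiv22\pmod{55}$. For $e,e'\in D_{11}$ this means $e=11$ and $e'=-11$, and then their intersection is $11(A*A')$. Four further steps, in each of which unions are formed, lead to $w$. There the values from all rules for $w$ are merged. This proves the claim for $t+1$.

\underline{Counting.} For each rule, there are at least $|\cA_t(u)|$ signals at time $11t+i$ if $0\le i\le7$, and at least $|\cA_t(u)*\cA_t(v)|$ if $8\le i\le10$. At a fixed position of height $i\le7$, a non-zero signal is determined by at most one set from $\cA_t(u)$, together with at most one set from $\cA_t(v)$ or the presence of the value $F_y$. At height $8\le i\le10$, it is determined by one set from $\cA_{t+1}(w)$. As each wire occurs on the right-hand side of a rule, we get $\kappa_n=O(N_t+N_{t+1})$. Lemma~\ref{lem:signals} completes the proof.
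\end{proof}

\subsection{Trellis Systems}

Circuits operate on cofinite sets, whereas a computation is naturally described by finite ones. The following variant of trellis automata \cite{CGS} bridges this gap.

\begin{defi}
A \textbf{trellis system} has a finite set of \textbf{symbols} $a$, each with a finite set $E_0(a)\subseteq\Z$, and rules of the forms $a\leftarrow(b,c)$, $a\leftarrow(b,\cdot)$, and $a\leftarrow(\cdot,c)$. These rules contribute the sets $E_t(b)*E_t(c)$, $E_t(b)+1$, and $E_t(c)-1$, respectively, and $E_{t+1}(a)$ is the union of the contributions of the rules for $a$. We put
\[e_t(a)\coloneqq\max_{i\in\Z}|E_t(a)\cap(i+5\Z)|\quad\text{and}\quad M_t\coloneqq\sum_a2^{e_t(a)}+\sum_{a\leftarrow(b,c)}2^{e_t(b)+e_t(c)},\]
where the last sum runs over the rules of the first form only.
\end{defi}

\begin{lem}\label{lem:trellis}
For every trellis system there is a finite connected graph $G$ such that, with $t=\lfloor n/11\rfloor$ and for each rule $a\leftarrow(b,\cdot)$,
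\[\max\{n,2^{e_t(b)}\}\le|k^nG|=O(n+M_t+M_{t+1}).\]
\end{lem}

\begin{proof}
Add a symbol $0$ with $E_0(0)=\varnothing$ and the rules $a\leftarrow(a,0)$ for all $a$, including $a=0$. This preserves the sets $E_t(a)$ and changes $M_t$ by a bounded factor. Now every symbol occurs on both sides of a rule.

Choose $H\ge2$ such that $|j|\le H-2$ for all elements $j$ of the sets $E_0(a)$. Then $|j|\le H+t-2$ for all $j\in E_t(a)$. Put
\begin{gather*}
S^{(t)}\coloneqq S\cup\{j\in\Z\mid|j|>H+t\},\\
L_t\coloneqq\Z\setminus\{-H-t,-H-t+1\},\qquad R_t\coloneqq\Z\setminus\{H+t-1,H+t\}.
\end{gather*}
For sets $S,S'\subseteq[-H-t+2,H+t-2]$ we have
\begin{align*}
S^{(t)}+1&=(S+1)\cup\{j\mid j\le-H-t\text{ or }j\ge H+t+2\},\\
S'^{(t)}-1&=(S'-1)\cup\{j\mid j\le-H-t-2\text{ or }j\ge H+t\},
\end{align*}
and therefore
\begin{equation}\label{eq:wall}
\begin{gathered}
S^{(t)}*S'^{(t)}=(S*S')^{(t+1)},\\
S^{(t)}*L_t=(S+1)^{(t+1)},\qquad R_t*S'^{(t)}=(S'-1)^{(t+1)}.
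\end{gathered}
\end{equation}

Introduce three more symbols $\mathsf z,\mathsf l,\mathsf r$ with the rules $\mathsf z\leftarrow(\mathsf z,\mathsf z)$, $\mathsf l\leftarrow(\mathsf z,\mathsf l)$, and $\mathsf r\leftarrow(\mathsf r,\mathsf z)$. Replace each rule $a\leftarrow(b,\cdot)$ by $a\leftarrow(b,\mathsf l)$, and each rule $a\leftarrow(\cdot,c)$ by $a\leftarrow(\mathsf r,c)$.

Our circuit has a wire $a_i$ of residue $i$ for each symbol $a$ and each $i\in\Z/5\Z$, and the rules $a_i\leftarrow(b_{i-1},c_{i+1})$ for each rule $a\leftarrow(b,c)$. We claim that at step $t$ the wires $\mathsf z_i,\mathsf l_i,\mathsf r_i$ carry only the intersections of $\Z,L_t,R_t$ with $i+5\Z$, respectively, and that for all other symbols
\[\cA_t(a_i)=\{S^{(t)}\cap(i+5\Z)\mid S\subseteq E_t(a)\}.\]
For $t=0$ this is our definition. The inductive step follows from \eqref{eq:wall}: the rules for $a$ produce only subsets of $E_{t+1}(a)$, they produce the empty set and every singleton, and the unions of these are all subsets.

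Thus $\max_i|\cA_t(a_i)|=2^{e_t(a)}$ and $N_t=O(M_t)$. Moreover, $|\cA_t(b_{i-1})*\cA_t(\mathsf l_{i+1})|=|\cA_t(b_{i-1})|$ by \eqref{eq:wall}. Now apply Proposition~\ref{prop:circuit}.
\end{proof}

\subsection{Ticking Machines}\label{sec:machines}

A \textbf{ticking machine} is a deterministic Turing machine with a single one-sided tape that starts on the blank tape, never halts, and visits $O(\log t)$ cells during its first $t$ steps. Some of its transitions are designated as \textbf{ticks}. We write $\mu(t)$ for the number of ticks among the first $t$ steps.

\begin{prop}\label{prop:machine}
For every ticking machine there is a finite connected graph $G$ with
\[|k^nG|\asymp n+2^{\mu(\lfloor n/132\rfloor)}.\]
\end{prop}

\begin{proof}
By grouping cells into blocks, which does not change $\mu$, we may assume that at most $\frac12\log_2t+O(1)$ cells are visited in $t$ steps. After each step we insert five idle steps, in which the head does not move. The five idle steps after a tick are called \textbf{emitting}.

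We write a configuration of this slower machine as a word $x_0\ldots x_l$. The letter $x_0$ is a left end marker that is never visited, $x_l$ is a right end marker, and the letter under the head also records the state. If the head is on the right end marker, then the next step treats this cell as blank and creates a new marker in cell $l+1$. Denoting absent letters by $\square$, the next letter in cell $i$ is a function $\delta(x_{i-1},x_i,x_{i+1})$.

The symbols of our trellis system are the letters, the pairs $[x,x']$, and a symbol $\star$. Its rules are
\begin{align*}
[x,x']&\leftarrow(x,x')&&\text{for letters }x,x',\\
[\square,x]&\leftarrow(\cdot,x)&&\text{for the left end marker }x,\\
[x,\square]&\leftarrow(x,\cdot)&&\text{for right end markers }x,\\
\delta(x,x',x'')&\leftarrow([x,x'],[x',x''])&&\text{for }x'\ne\square\text{, whenever $\delta$ is defined},\\
\delta(x,\square,\square)&\leftarrow([x,\square],\cdot)&&\text{for right end markers $x$ under the head},\\
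\star&\leftarrow(x,\cdot)&&\text{if $x$ records a state whose next step is emitting},\\
\star&\leftarrow(\star,\cdot).
\end{align*}
Initially we put $2i$ into $E_0(x_i)$ for each letter of the starting configuration. By induction, apart from $\star$, the sets $E_{2s}$ record exactly the configuration after $s$ steps, with the letter $x_i$ at $2i$. The sets $E_{2s+1}$ record exactly its pairs $[x_i,x_{i+1}]$ at $2i+1$, for $-1\le i\le l$. Hence $e_t(a)\le\frac12\log_2(t+1)+O(1)$ for all $a\ne\star$.

Suppose that the head is in cell $i$ after $s$ steps and that the next step is emitting. This contributes the element $t+2(i-s)$ to $E_t(\star)$ for all $t>2s$. The number $i-s$ never increases, and it drops by one in each idle step. So all these elements are distinct, and the five that belong to one tick represent the five residues modulo $5$. One step of the original machine takes twelve steps of the trellis system, so
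\[e_t(\star)=\mu(\lfloor t/12\rfloor)+O(1).\]
Since $\star$ occurs in no rule of the first form, $M_t=O(t+2^{\mu(\lfloor t/12\rfloor)})$. The claim follows from Lemma~\ref{lem:trellis}, applied with the rule $\star\leftarrow(\star,\cdot)$.
\end{proof}

It remains to make a machine tick at the right times. A \textbf{sweeping machine} moves back and forth over the first $w$ cells of its tape. One \textbf{sweep} takes $2w$ steps, two on each cell. On separate tracks it simulates an auxiliary Turing machine, at the rate of one step per sweep, and between two sweeps it may increase its \textbf{width} $w$ by one.

\begin{lem}\label{lem:clock}
If $f$ satisfies the assumptions of Theorem B, then there is a ticking machine with $\mu(t)=\log_2f(132t)+O(1)$.
\end{lem}

\begin{proof}
We use a sweeping machine with two extra tracks, which hold $w$ and a \textbf{clock} in binary, least significant digit first. Incrementing $w$ and adding $2w$ to the clock can be done by the finite control in a single pass. So the clock can show the exact number of elapsed steps at the end of each sweep. The width is increased only when some track needs more room.

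The auxiliary machine repeats the following loop. It copies the clock value $t$ during one sweep and computes $g(132t)$. If this exceeds the number of ticks so far, which it stores in binary, then it causes one tick. By assumption (ii), the width at time $t$ is $O(\log t)$, and a pass through the loop takes $(\log t)^{O(1)}$ steps.

Put $\varphi(t)\coloneqq\log_2f(132t)$ and choose $c$ with $|g(132t)-\varphi(t)|\le c$ for all $t$. As $\varphi$ is non-decreasing, we have $\mu(t)\le\varphi(t)+O(1)$.

For the lower bound, let $t'\coloneqq t+\lfloor t^\varepsilon\rfloor$. Applying assumption (i) $132$ times yields a constant $c'\in\N$ with $\varphi(t')\le\varphi(t)+c'$. For large $t$, the interval $[t,t']$ contains at least $c'$ complete passes through the loop. If all of them tick, then $\varphi(t')-\mu(t')\le\varphi(t)-\mu(t)$. Otherwise $\mu(t')\ge\varphi(t)-c\ge\varphi(t')-c-c'$. Hence $\varphi-\mu$ is bounded above along the sequence $t,t',t'',\ldots$, and it increases by at most $c'$ between consecutive terms.
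\end{proof}

For this machine, $2^{\mu(\lfloor n/132\rfloor)}\asymp f(132\lfloor n/132\rfloor)\asymp f(n)$ for $n\ge132$, again by assumption (i). Since $n=O(f(n))$, Proposition~\ref{prop:machine} yields our second main result.

\begin{thmB}[Realisation theorem]
If $f\colon\N\to(0,\infty)$ is non-decreasing, $n=O(f(n))$, and assumptions {\upshape(i)} and {\upshape(ii)} from the introduction hold, then there is a finite connected graph $G$ with $|k^nG|\asymp f(n)$.
\end{thmB}

\section{Proof of Theorem C}\label{sec:C}

The sequence $|k^nG|$ is computable. So the limits of $|k^nG|^{1/n}$ and of $\log|k^nG|/\log n$ are limit-computable whenever they exist in $\mathbb R$.

For the converse, note that a limit-computable number is the limit of dyadic rationals $r_i$ whose binary expansions can be computed in time polynomial in $i$ and in space $O(i)$. To obtain $r_i$, run an algorithm that lists dyadic approximations for $i$ steps and take its last complete output, or $0$ if there is none.

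\begin{lem}\label{lem:degree}
If $\lambda\ge1$ is limit-computable, then $|k^nG|=n^{\lambda+o(1)}$ for some finite connected graph $G$.
\end{lem}

\begin{proof}
Choose $r_i\to\lambda$ as above, where we may assume $r_i\ge1$. Let $g(n)\coloneqq\lfloor r_1+\dots+r_l\rfloor$, where $l$ is the number of binary digits of $n$, and let $f\coloneqq2^g$. Then $f$ is non-decreasing, $f(n)\ge n$, $f(2n)=O(f(n))$, and $g$ is computable in polynomial time and linear space. As $g(n)/\log_2n\to\lambda$, the claim follows from Theorem B.
\end{proof}

\begin{lem}\label{lem:rate}
If $\lambda\ge1$ is limit-computable, then $|k^nG|^{1/n}\to\lambda$ for some finite connected graph $G$.
\end{lem}

\begin{proof}
Choose $d\in\N$ with $\theta\coloneqq132\log_2(\lambda)/d<1$. The number $\theta$ is limit-computable, so we can choose $r_i\to\theta$ as above. Declare cell $w+1$ to be \textbf{marked} if fewer than $r_ww$ of the first $w$ cells are marked, the first cell being unmarked.

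The proportion of marked cells among the first $w$ tends to $\theta$. Indeed, fix $\eta>0$ and let $w$ be large. The proportion changes by at most $1/w$ per cell. While it is below $\theta-\eta$, every new cell is marked, and while it is above $\theta+\eta$, none is. Neither situation can last forever.

Consider a sweeping machine that ticks in every step spent on a marked cell. At width $w$, its auxiliary machine counts to $2^w$, decides whether cell $w+1$ is marked, and then increases the width. This needs space $O(w)$, which fits into $w$ cells over a suitable alphabet. The width at time $t$ is $O(\log t)$, so we have a ticking machine. The proportion of ticks in a sweep tends to $\theta$, and hence $\mu(t)/t\to\theta$.

Proposition~\ref{prop:machine} gives a connected graph $G'$ with $|k^nG'|^{1/n}\to2^{\theta/132}=\lambda^{1/d}$. The strong product satisfies $k(H\boxtimes H')\cong kH\boxtimes kH'$ \cite{NL}, since its cliques are the products of cliques. So we can take for $G$ the strong product of $d$ copies of $G'$.
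\end{proof}

Lemmas~\ref{lem:degree} and \ref{lem:rate} complete the characterisation.

\begin{thmC}[Characterisation of growth exponents]
A real number $\lambda\ge1$ is limit-computable if and only if $|k^nG|^{1/n}\to\lambda$ for some finite connected graph $G$, and if and only if $|k^nG|=n^{\lambda+o(1)}$ for some finite connected graph $G$.
\end{thmC}

\section{Conclusion and Further Questions}\label{sec:conclusion}

We have shown that exponential clique growth occurs (Theorem A) and that a wide class of functions between linear and exponential occurs as well (Theorem B). We have also determined all exponential rates and all polynomial degrees that are at least one (Theorem C). Our graphs are built for this purpose, and our arguments do not decide the growth of the circulants proposed in \cite{PR}.

In all of our examples, $k^nG$ contains a vertex for each element of the ball $B_n$. The method therefore cannot go below linear growth.

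\begin{quest}
Is there a finite clique divergent graph $G$ with $|k^nG|=o(n)$?
\end{quest}

In the exponential range, Theorem C controls the growth only up to subexponential factors, while Theorem A is exact but concerns integer bases.

\begin{quest}
For which real numbers $\lambda>1$ is there a finite graph $G$ with $|k^nG|\asymp\lambda^n$?
\end{quest}

Finally, Proposition~\ref{prop:structure} permits signals over base graphs other than cycles, and then there is room for doubly exponentially many labels.

\begin{quest}
Does an analogue of Theorem B hold between exponential growth and the tower growth of the octahedra?
\end{quest}

\begin{thebibliography}{99}
\bibitem{BE} L.~Bartholdi and A.~Erschler. Groups of given intermediate word growth. \textit{Ann. Inst. Fourier} 64, 2014.
\bibitem{BL} M.~Baumeister and A.~M.~Limbach. Clique dynamics of locally cyclic graphs with $\delta\ge6$. \textit{Discrete Math.} 345:112873, 2022.
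\bibitem{CP19} C.~Cedillo and M.~A.~Piza\~na. Simulating digital circuits with clique graphs. \textit{Mat. Contemp.} 46, 2019.
\bibitem{CP21} C.~Cedillo and M.~A.~Piza\~na. Clique-convergence is undecidable for automatic graphs. \textit{J. Graph Theory} 96, 2021.
\bibitem{CGS} K.~Culik~II, J.~Gruska, and A.~Salomaa. Systolic trellis automata I. \textit{Int. J. Comput. Math.} 15, 1984.
\bibitem{Esc} F.~Escalante. \"Uber iterierte Clique-Graphen. \textit{Abh. Math. Sem. Univ. Hamburg} 39:59--68, 1973.
\bibitem{HM} M.~Hochman and T.~Meyerovitch. A characterization of the entropies of multidimensional shifts of finite type. \textit{Ann. of Math.} 171, 2010.
\bibitem{LN97} F.~Larri\'on and V.~Neumann-Lara. A family of clique divergent graphs with linear growth. \textit{Graphs Combin.} 13, 1997.
\bibitem{LN99} F.~Larri\'on and V.~Neumann-Lara. Clique divergent graphs with unbounded sequence of diameters. \textit{Discrete Math.} 197/198, 1999.
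\bibitem{LN00} F.~Larri\'on and V.~Neumann-Lara. Locally $C_6$ graphs are clique divergent. \textit{Discrete Math.} 215, 2000.
\bibitem{LN02} F.~Larri\'on and V.~Neumann-Lara. On clique divergent graphs with linear growth. \textit{Discrete Math.} 245, 2002.
\bibitem{McGee} W.~F.~McGee. A minimal cubic graph of girth seven. \textit{Canad. Math. Bull.} 3, 1960.
\bibitem{NL} V.~Neumann-Lara. On clique-divergent graphs. In \textit{Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat. CNRS 260, 1978.
\bibitem{PR} M.~A.~Piza\~na and I.~A.~Robles. Work on genetic algorithms and exponential growth under the clique operator. (Cited from memory, without title or venue; no proof above depends on it.)
\bibitem{Sachs} H.~Sachs. Regular graphs with given girth and restricted circuits. \textit{J. London Math. Soc.} 38, 1963.
\end{thebibliography}

\appendix

\section{The Frame of a Circuit}\label{app}

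We use the notation of Section~\ref{sec:circuits}. Let $X_0$ be the digraph of lanes, and let $X_1$ be obtained from it by adding the switches. We check the neighbourhood-Helly property for $X_0$, $X_1$, and $X$ in turn.

\begin{lem}\label{lem:lanes}
Let $S$ be a linked set in $X_0$. Then the stations of its members have a common neighbour. For any such neighbour $z$, the lane $(z,\sigma)$ is a common neighbour of $S$, where
\[\sigma\coloneqq\bigcup\big\{\rho\cap[\rk z]\;\big|\;(z',\rho)\in S,\ z'\to z\big\}.\]
\end{lem}

\begin{proof}
The graph of stations has girth $11$, so $z$ exists by Remark~\ref{rem:girth}. By definition, $(z,\sigma)$ is adjacent to the members of $S$ at predecessors of $z$. Let $(z'',\pi)\in S$ with $z\to z''$. Each $(z',\rho)\in S$ with $z'\to z$ is linked to $(z'',\pi)$, necessarily through a lane of $z$. As ranks do not increase, this gives $\rho\cap[\rk z'']\subseteq\pi$. Hence $\sigma\cap[\rk z'']\subseteq\pi$, as required.
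\end{proof}

\begin{lem}\label{lem:switches}
The digraph $X_1$ is neighbourhood-Helly.
\end{lem}

\begin{proof}
For a switch, let $Z_i$ be the set of all lanes of $z_i$ and let $Z_i^\circ$ be the set of its low lanes. In $X_1$ we have
\[N(c_0)=\{c_0^-,b\}\cup Z_1^\circ,\qquad N(c_1)=\{c_0^-,c_1^-,b\},\qquad N(b)=\{c_0,c_1\}\cup Z_2^\circ.\]
Lanes of the same station are already linked in $X_0$. The new pairs of distinct linked vertices created by the switch therefore join
\[b\text{ to }\{c_0^-,c_1^-\}\cup Z_1^\circ\cup Z_3,\qquad c_0^-\text{ to }Z_1^\circ,\qquad c_1\text{ to }Z_2^\circ,\qquad c_0\text{ to }Z_0^\circ\cup Z_2.\]
Let $S$ be a linked set with at least two members. By Lemma~\ref{lem:lanes}, we may assume that it contains a new pair of some switch.

\underline{Case 1:} $b\in S$. If $S$ contains a lane of $c^-$, then it avoids $Z_3$. As $c_1^-$ is not linked to any lane of $z_1$, the set $S$ then lies in $N(c_0)$ or in $N(c_1)$. Otherwise $S\setminus\{b\}\subseteq Z_1^\circ\cup Z_3$, and this set is linked in $X_0$. Lemma~\ref{lem:lanes} gives it a common neighbour in $Z_2^\circ$, which is also adjacent to $b$.

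\underline{Case 2:} $S$ contains $c_0^-$ and a lane of $z_1$. All vertices linked to both lie in $N(c_0)$.

\underline{Case 3:} $S$ contains $c_1$ and a lane of $z_2$. All vertices linked to both lie in $N(b)$.

\underline{Case 4:} $S$ contains $c_0$ and a lane of $z_0$ or $z_2$, and Case 3 does not apply. Then $c_1\notin S$, since $c_1$ is not linked to any lane of $z_0$. Hence $S\setminus\{c_0\}\subseteq Z_0^\circ\cup Z_2$, and this set is linked in $X_0$. Lemma~\ref{lem:lanes} gives it a common neighbour in $Z_1^\circ$, which is also adjacent to $c_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frame}]
The heights of the stations extend to $X$, with $h(b)=h(z_1)$ for each switch. Every wire is joined to the supply cycle through a switch, so $X$ is connected, and the anchors are odd cycles. Every vertex has an out-neighbour, since each wire occurs on the right-hand side of a rule. The anchors provide in-neighbours. This proves (F1).

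The anchors create no new links within $X_1$, and vertices of different anchor cycles are not linked. A linked set that meets both $X_1$ and the anchor cycle of $x$ lies in $N(x)$ if it contains $a_x$, and in $N(a_x)$ otherwise. A linked set within an anchor cycle has a common neighbour on that cycle. So (F2) follows from Lemma~\ref{lem:switches}.

Finally, a vertex $x$ of $X_1$ is the only vertex that is adjacent both to $a_x$ and to a vertex of $X_1$. A vertex of an anchor cycle is the only common neighbour of its two neighbours on that cycle. This proves (F3).
\end{proof}

\end{document}
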